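# Lie symmetries are necessary for the integrability of stationary nonlinear Schrödinger equations with periodic potentials and nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the complex stationary cubic Schrödinger equation, with a periodic potential and a periodic nonlinearity coefficient of one sign, is integrable only if a Lie point symmetry makes it autonomous. The coefficients need not be small or analytic. The result holds for every chemical potential in the attractive case, and for every chemical potential above the bottom of the linear spectrum in the repulsive case. The proof continues the current to imaginary values, where periodic waves become trains of solitons pinned by the lattice.

## I. Introduction

Condensates in optical lattices and light beams in layered media are commonly described by

$$i\psi_t=-\psi_{xx}+V(x)\psi+g(x)|\psi|^2\psi. \tag{1}$$

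The stationary states $\psi=u(x)e^{-i\lambda t}$, with $u$ complex, satisfy

$$-u''+V(x)u+g(x)|u|^2u=\lambda u. \tag{2}$$

The current $J=\operatorname{Im}(\bar u u')$ is always conserved, so one further integral makes Eq. (2) integrable.

Belmonte-Beitia, Pérez-García, Vekslerchik and Torres [1,2] determined the pairs $(V,g)$ that admit a Lie point symmetry, and used the symmetry to obtain such an integral together with exact solutions. The construction was later extended to time-dependent coefficients [3]. It gives a sufficient condition for integrability, and leaves open whether other pairs are integrable for a less visible reason.

Related conditions for anharmonic oscillators [4–6] prescribe the form of the integral or of the symmetry. Algebraic obstructions are known for autonomous Liénard and Duffing equations [7] and for particular equations with rational coefficients [8]. For periodic lattices, resonances have been studied perturbatively [9], and quasiperiodic and current-carrying waves have been constructed [10,11]. Chaos has been established for particular coefficients or parameter ranges [12,13], or under the hypothesis that the separatrices do not coincide [14]. To our knowledge, the integrable periodic pairs have not been determined.

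In this paper we determine them: they are exactly the pairs found in [1]. We exclude all other analytic integrals, and also integrals that are merely continuous, have boundedly many singular points, and exist only for a sequence of currents tending to zero.

The proof borrows an idea of Arnaud, Massetti and Sorrentino [15], developed further by Fierobe and Sorrentino [16]. In an analytic family of twist maps, a curve of periodic points exists either for all parameters or for isolated ones, and the first possibility can be tested at large parameter. Our period map need not be a twist map, so we prove the version we need. The new step is to use an imaginary current as the parameter, which leaves $V$, $g$ and $\lambda$ fixed. The minimization problem that results is related to extremal problems for Sturm–Liouville eigenvalues [17,18], and we estimate it by Bogomolny's completion of the square [19].

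Section II states the results. Section III connects real and imaginary currents. Section IV gives a variational description of the resonances, and Section V treats large imaginary currents. Section VI returns to real currents and proves the theorems. Section VII contains examples.

## II. Lie symmetries, canonical transformation and integrability

Let $V$ and $g$ be real and $L$-periodic. We assume that $V$ is bounded and measurable, and that $g$ has a Lipschitz derivative and no zeros. If $g>0$, we also assume $\lambda>\lambda_0$, where $\lambda_0$ is the bottom of the spectrum of $-d^2/dx^2+V$.

Following [1], put

$$b=|g|^{-1/3},\qquad X=\int_0^x\frac{ds}{b(s)},\qquad u=b^{1/2}U(X),\qquad \varepsilon=-\operatorname{sign}g. \tag{3}$$

This transformation preserves $J$ and turns Eq. (2) into

$$U''+E(X)U+\varepsilon|U|^2U=0, \tag{4}$$

where, with derivatives of $b$ taken in $x$,

$$E=(\lambda-V)b^2-\tfrac14b'^2+\tfrac12bb''. \tag{5}$$

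The function $E$ is bounded and has period $\ell=\int_0^L ds/b$.

For smooth coefficients, the determining equations of [1] applied to Eq. (4) say that the $X$-component $\beta$ of a symmetry is affine and that $\beta^2E$ is constant. Since $E$ is periodic, a symmetry exists exactly when $E$ is constant. In general we call Eq. (2) *Lie symmetric* if $E$ is constant almost everywhere.

Let $\Phi$ be the period map, sending $(u,u')(0)$ to $(u,u')(L)$. It is real analytic on an open subset of $\mathbb C^2$, and on all of $\mathbb C^2$ if $g<0$. For fixed $J\ne0$ it induces a map $\Phi_J$ of the variables $(r,r')$, where $r=|u|>0$.

An *integral* of a map is a function that the map preserves wherever it is defined. A continuous function on the plane is *regular* at a point if, near that point, it is one coordinate of a continuous chart.

**Theorem 1.** *The following statements are equivalent.*

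*(a) Equation (2) is Lie symmetric.*

*(b) The map $\Phi$ has an integral $I$ that is real analytic on $\mathbb C^2$, is invariant under phase rotations, and satisfies $dI\wedge dJ\not\equiv0$.*

*(c) There are an integer $N$ and nonzero currents $J_k\to0$ such that each $\Phi_{J_k}$ has a continuous integral that is regular outside at most $N$ points.*

Statement (b) is Liouville integrability. It includes every phase-invariant integral that is $L$-periodic in $x$ and polynomial, of any degree, in $u,u'$ and their conjugates.

Let $\omega_0$ be the mean number of zeros per period of a real solution of $-u''+Vu=\lambda u$. It is positive exactly when $\lambda>\lambda_0$. We call a pair $(n,q)$ of positive integers an *admissible resonance* if $\varepsilon(n/q-\omega_0)>0$. Under our assumptions, the admissible ratios are all the rationals in a nonempty open interval.

**Theorem 2.** *Suppose that Eq. (2) is not Lie symmetric, and let $(n,q)$ be admissible. For every sufficiently small $J\neq0$, the map $\Phi_J^q$ has an isolated fixed point of index $\pm1$. As $J\to0$, the corresponding state approaches, up to a phase, a compact set of real solutions that satisfy $u(x+qL)=(-1)^nu(x)$ and have $n$ zeros in $[0,qL)$.*

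From now until Section VII we work with Eq. (4), and primes denote derivatives in $X$.

## III. Connection between real and imaginary currents

The quantities $A=\varepsilon|U|^2$, $B=\varepsilon\operatorname{Re}(\bar UU')$ and $C=\varepsilon|U'|^2$ satisfy

$$A'=2B,\qquad B'=C-(E+A)A,\qquad C'=-2(E+A)B. \tag{6}$$

This system conserves $K=AC-B^2$, and $K=J^2$ for physical states. It also makes sense for $K=-j^2<0$, which corresponds to an imaginary current. We use two sets of coordinates, and abbreviate $m=E+A-1$.

The first set covers both signs of $K$. Put $p=A+C$. Where $p\ne0$ and $p^2>4K$, define $\vartheta$ modulo $\pi$ by

$$w:=C-A+2iB=\gamma e^{2i\vartheta},\qquad \gamma=p\sqrt{1-4K/p^2}. \tag{7}$$

Then $A=\frac12(p-\gamma\cos2\vartheta)$. Equation (6) gives $w'=2iw-2m(B+iA)$ and $p'=-2mB$, and hence

$$\vartheta'=1+m\,\partial_pA,\qquad p'=-m\,\partial_\vartheta A.$$

For fixed $K$ these are Hamilton's equations for

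$$H=C+EA+\tfrac12A^2.$$

The second set covers the whole surface $K=-j^2$, for real $j$:

$$A=p\sin^2\theta-j\sin2\theta,\quad B=\tfrac12p\sin2\theta-j\cos2\theta,\quad C=p\cos^2\theta+j\sin2\theta. \tag{8}$$

Here $A_\theta=-C_\theta=2B$ and $B_\theta=C-A$. Hamilton's equations for the same $H$ now read

$$\theta'=\cos^2\theta+(E+A)\sin^2\theta,\qquad p'=2B(1-E-A). \tag{9}$$

Differentiating (8) shows that their solutions solve (6). The advantage of these coordinates is that $H$ is quadratic and convex in $p$, with $H_{pp}=\sin^4\theta$.

Since $w=(p-2ij)e^{2i\theta}$, the two angles are related by

$$\vartheta=\theta-\tfrac12\arctan(2j/p). \tag{10}$$

For $j=0$ the sign of $p$ is conserved. If this sign is $\varepsilon$, then $U=|p|^{1/2}\sin\theta$ is a real solution of Eq. (4), with $U'=|p|^{1/2}\cos\theta$.

## IV. Variational description of the resonances

Fix positive integers $n,q$ and put $T=q\ell$. A *competitor* is a pair $(\theta,\rho)$, with $\rho\in L^2(0,T)$, such that

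$$\theta'=\cos^2\theta+(E+\rho)\sin^2\theta,\qquad \theta(T)=\theta(0)+n\pi. \tag{11}$$

Thus $\theta$ is the Prüfer angle of a solution $\varphi=R\sin\theta$, $\varphi'=R\cos\theta$ of $\varphi''+(E+\rho)\varphi=0$. In particular, the zeros of $\sin\theta$ are isolated. We extend competitors to the line by $\theta(X+T)=\theta(X)+n\pi$. Their action is

$$\mathcal A_j=\int_0^T\Big[\tfrac12\rho^2-j(1-E-\rho)\sin2\theta\Big]dX=\tfrac12\|\rho\|^2-2j\log\frac{R(T)}{R(0)}, \tag{12}$$

where $\|\cdot\|$ is the $L^2$ norm. For any function $p(X)$, the differential equation in (11) gives

$$\mathcal A_j=\int_0^T\Big[p\theta'-H(\theta,p)+\tfrac12\big(\rho-A(\theta,p)\big)^2\Big]dX. \tag{13}$$

Let $F_j(\alpha)$ be the infimum of $\mathcal A_j$ over competitors with $\theta(0)=\alpha$. It has period $\pi$ in $\alpha$. A minimizer for $F_j(\alpha)$ is called *global* if $\alpha$ is a minimum point of $F_j$.

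**Lemma 1.**

*(i) The infimum is attained, is continuous in $(j,\alpha)$, and is at most $\frac12\|(n\pi/T)^2-E\|^2$.*

*(ii) Every minimizer comes from a solution $(\theta,p)$ of (9), with $\rho=A$. For a global minimizer, $p(T)=p(0)$.*

*(iii) For solutions of (9) on an interval of fixed length, bounds on $|j|$ and $\|A\|$ imply a bound on $|p|$.*

*(iv) If $(j_k,\alpha_k)\to(j,\alpha)$, the initial momenta of corresponding minimizers have a subsequence converging to that of a minimizer for $(j,\alpha)$.*

*Proof.* (i) The choice $\rho=(n\pi/T)^2-E$ gives a competitor for every $\alpha$, with $R(T)=R(0)$. This proves the upper bound.

By (12), bounded action and bounded $j$ imply that $\|\rho\|$ is bounded. Along a subsequence, $\rho$ then converges weakly and $\theta$ uniformly. This gives existence and lower semicontinuity.

The derivative of $\theta(T)$ with respect to $\rho$ is integration against $\sin^2\theta$ times a positive weight, so it is nonzero. By the implicit function theorem, a small change of $\alpha$ can be compensated by a small change of $\rho$. This gives upper semicontinuity.

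(ii) Let $p$ solve the linear equation $p'=2B(\theta,p)(1-E-\rho)$. By (13), the first variation of the action is

$$[p\,\delta\theta]_0^T+\int_0^T(\rho-A)\,\delta\rho\,dX.$$

The endpoint constraint is regular, so it has a Lagrange multiplier. Choosing $p(T)$ equal to this multiplier gives $\rho=A$. For a global minimizer we may also take $\delta\theta(0)=\delta\theta(T)\ne0$, which gives $p(T)=p(0)$.

(iii) Gronwall's inequality in the equation for $p$ gives $\max|p|\le c(1+\min|p|)$. Also,

$$\int|\theta'-1|\,dX\le\|E+A-1\|\,\|\sin^2\theta\|.$$

If $\|\sin^2\theta\|$ were very small, $\theta$ would be uniformly close to $X+\text{const}$, which is incompatible with that smallness. Hence $\|\sin^2\theta\|$ is bounded below. Since $A=p\sin^2\theta+O(1)$, this bounds $\min|p|$.

(iv) This follows from (iii), continuous dependence on initial data, and the continuity of $F$. ∎

The linearization of (9) is

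$$\xi'=H_{p\theta}\,\xi+\sin^4\theta\;\eta,\qquad \eta'=-H_{\theta\theta}\,\xi-H_{p\theta}\,\eta. \tag{14}$$

For a nontrivial solution, $\eta\neq0$ at each zero of $\xi$. The first equation then shows that this zero is isolated and that $\xi$ changes sign there.

The next lemma adapts the classical crossing and conjugate-point arguments for minimal orbits.

**Lemma 2.** *Let $\alpha$ be a minimum point of $F_j$.*

*(i) Along a corresponding minimizer, no nontrivial solution of (14) has two zeros of $\xi$ at distance at most $T$. In particular $\partial\theta(T)/\partial p(0)\ne0$, and $-1$ is not an eigenvalue of the monodromy matrix.*

*(ii) The minimizer is unique.*

*(iii) Near $(j,\alpha)$, the minimizer is given by the locally unique solution $p(0)$ of $\theta(T)=\theta(0)+n\pi$. There $F$ is real analytic in both variables, and $\partial_\alpha F=p(T)-p(0)$.*

*(iv) If $F_j$ is constant near $\alpha$, it is constant everywhere.*

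*Proof.* (i) Let $(\theta,p)$ be the minimizer. For another competitor $(\tilde\theta,\tilde\rho)$, put $v=\tilde\rho-A(\tilde\theta,p)$. Then $\tilde\theta'=H_p(\tilde\theta,p)+v\sin^2\tilde\theta$. By (13) and an integration by parts, the difference of the actions is

$$\int_0^T\Big[\tfrac12v^2-H(\tilde\theta,p)+H(\theta,p)+H_\theta(\theta,p)(\tilde\theta-\theta)\Big]dX.$$

The constraint is regular, so

$$\mathcal Q(\xi,v):=\int_0^T(v^2-H_{\theta\theta}\xi^2)\,dX\ge0 \tag{15}$$

for all $T$-periodic pairs with $\xi'=H_{p\theta}\xi+v\sin^2\theta$.

Suppose that a solution of (14) has consecutive zeros $X_1<X_2\le X_1+T$ of $\xi$. Take $(\xi,\eta\sin^2\theta)$ on $[X_1,X_2]$, extend it by zero to a full period, and then extend periodically. For this pair, $\mathcal Q=[\xi\eta]_{X_1}^{X_2}=0$, so it minimizes $\mathcal Q$. The multiplier argument of Lemma 1(ii) shows that the extended $\xi$ belongs to a periodic solution of (14). But it vanishes at $X_1$ without changing sign, which is impossible.

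For the last assertion, an eigenvalue $-1$ would give $\xi(X+T)=-\xi(X)$, and hence two zeros at distance $T$.

(ii) Suppose that two minimizers have $p_1(0)\ne p_2(0)$. The difference $d=\theta_1-\theta_2$ satisfies

$$d'=a(X)d+\sin^4\theta_1\,(p_1-p_2)$$

with $a$ bounded, so $d$ changes sign at $0$.

The functions $\max(\theta_1,\theta_2)$ and $\min(\theta_1,\theta_2)$, with the corresponding values of $\rho$, are competitors. Their actions add up to $2\min F_j$, so both are global minimizers and solve (9). The maximum agrees with the first minimizer on an interval, and there the momenta agree because $\rho=A$. Hence these two solutions agree everywhere. The same holds for the second minimizer, a contradiction.

(iii) By (i), the analytic implicit function theorem determines $p(0)$. By (ii) and Lemma 1(iv), every minimizer for nearby parameters lies on this branch. The derivative of $F$ is given by the first variation formula.

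(iv) The set of points near which $F_j\equiv\min F_j$ is open and nonempty. It is closed by (iii). ∎

## V. Large imaginary currents

**Lemma 3.** *If $E$ is not constant, then $F_j$ is not constant for all sufficiently large $j>0$.*

*Proof.* Put $j=\kappa^3$ and $y=\cot\theta$, so that $y'=-(y^2+E+\rho)$. Define

$$\sigma(y)=|y-\kappa|\sqrt{(y+\kappa)^2+2\kappa^2},\qquad G(y)=\sigma(y)-y^2.$$

Then $\sigma^2=y^4-4\kappa^3y+3\kappa^4$. Moreover, $|G|\le c\kappa^2$, and $G=-2\kappa^3/y+O(y^{-2})$ as $|y|\to\infty$. The function

$$D=G(y)-\rho=y'+\sigma(y)+E$$

belongs to $L^2$. Below, the symbols $c$ and $O(\cdot)$ in estimates on the action do not depend on $\kappa$ or on the competitor.

*Step 1: an identity for the action.* We have

$$\tfrac12\rho^2=\tfrac12D^2-G\,(y'+\sigma+E)+\tfrac12G^2,\qquad -G\sigma+\tfrac12G^2=2\kappa^3y-\tfrac32\kappa^4.$$

Since $1-E-\rho=1+y^2+y'$, the integrand of (12) equals

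$$\tfrac12D^2-EG-\tfrac32\kappa^4-\Big[G(y)+\frac{2\kappa^3y}{1+y^2}\Big]y'. \tag{16}$$

For any bounded measurable function $\phi(y)=O(y^{-2})$, changing variables to $\theta$ gives

$$-\int_0^T\phi(y)\,y'\,dX=n\int_{-\infty}^{\infty}\phi(y)\,dy. \tag{17}$$

The last term of (16) therefore contributes the same amount for all competitors.

Now put $W=G+\kappa^2$. Then $W=\tau\sigma$, where

$$\tau(y)=1-\operatorname{sign}(y-\kappa)\frac{y+\kappa}{\sqrt{(y+\kappa)^2+2\kappa^2}}\in(0,2).$$

Thus $W\ge0$, and $W/\kappa^2\to1$ as $|y|/\kappa\to\infty$. The function $\tau$ is $O(y^{-2})$ and has integral $2\sqrt6\,\kappa$. Using $\sigma=D-E-y'$ and (17), we obtain

$$\int_0^TW\,dX=2\sqrt6\,n\kappa+O(1+\|D\|).$$

With $M=\operatorname{ess\,sup}E$, it follows that

$$\mathcal A_j=a_\kappa+\tfrac12\|D\|^2+\int_0^T(M-E)W\,dX+O(1+\|D\|), \tag{18}$$

where $a_\kappa$ does not depend on the competitor.

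*Step 2: solitons placed near the top of $E$.* Let $Y(s)$, $s\ne0$, solve

$$\frac{dY}{ds}=-|Y-1|\sqrt{(Y+1)^2+2},\qquad Y(0^\pm)=\pm\infty.$$

It tends to $1$ exponentially as $s\to\pm\infty$. Fix $\nu>0$ and choose distinct Lebesgue points $X_1,\dots,X_n\in(0,T)$ of $E$ with $E(X_i)>M-\nu$. Let $\chi$ be a smooth cutoff of small support that equals $1$ near $0$, and set

$$y=\kappa+\kappa\sum_{i=1}^n\chi(X-X_i)\big[Y(\kappa(X-X_i))-1\big].$$

The function $y'+\sigma(y)$ vanishes near the poles and is exponentially small in $\kappa$ elsewhere. Hence $\|D\|=O(1)$ and $\rho=G-D$ is bounded. The angle $\theta$ passes through a multiple of $\pi$ at each pole, and its total increase is $n\pi$. We have therefore defined a competitor.

For it, $W\le c\kappa^2\sum_ie^{-c'\kappa|X-X_i|}$ with $c'>0$. The Lebesgue point property gives

$$\int_0^T(M-E)W\,dX\le c\nu\kappa+o(\kappa),$$

with $c$ independent of $\nu$. Since $\nu$ is arbitrary,

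$$\min F_j\le a_\kappa+o(\kappa). \tag{19}$$

*Step 3: a soliton placed elsewhere.* Because $E$ is not constant, it has a Lebesgue point $X_0\in(0,T)$ with $E(X_0)<M$. We claim that, for some $c_0>0$ and all large $\kappa$, every competitor with $\sin\theta(X_0)=0$ satisfies

$$\mathcal A_j\ge a_\kappa+c_0\kappa. \tag{20}$$

If $\|D\|^2\ge\kappa$, this is immediate from (18). Otherwise, normalize $\theta(X_0)=0$. From (11) and $\rho=G-D$,

$$|\theta'|\le1+(c\kappa^2+|D|)\theta^2.$$

On $[X_0,X_0+\delta/\kappa]$ we have $\int|D|\le\sqrt\delta$. As long as $|\theta|\le2\delta/\kappa$ on this interval,

$$|\theta|\le\frac\delta\kappa\Big(1+4c\delta^2+\frac{4\delta^{3/2}}{\kappa}\Big).$$

For a small fixed $\delta$, the bound $|\theta|\le2\delta/\kappa$ therefore holds on the whole interval. Decreasing $\delta$ if necessary, we get $W\ge\kappa^2/2$ there. Consequently

$$\int_0^T(M-E)W\,dX\ge\tfrac12\delta\kappa\,\big(M-E(X_0)+o(1)\big).$$

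Together with (18), this proves (20).

*Step 4.* Suppose that $F_j$ is constant. Then all minimizers are global and, by Lemma 2, depend continuously on $\alpha$. When $\alpha$ increases by $\pi$, so does $\theta(X_0)$. Some global minimizer therefore has $\sin\theta(X_0)=0$. For large $j$ this contradicts (19) and (20). ∎

**Proposition 4.** *If $E$ is not constant, the set $S=\{j\in\mathbb R:F_j\text{ is constant}\}$ has no accumulation point.*

*Proof.* Let $j_1$ be an accumulation point. By continuity $j_1\in S$, so every $\alpha$ is a minimum point of $F_{j_1}$. By Lemma 2 and periodicity, $F_j(\alpha)$ is analytic on a strip around $j=j_1$. For each $\alpha$, the function $F_j(\alpha)-F_j(0)$ vanishes for $j\in S$, and hence throughout the strip.

The set of accumulation points is thus both open and closed. By Lemma 3 it is not all of $\mathbb R$, so it is empty. ∎

## VI. Qualitative analysis for real currents

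Let $(n,q)$ be admissible, and let $\Gamma_{n,q}$ be the compact set of initial data $(\theta\bmod\pi,\,p)$ of the global minimizers for $j=0$.

For such a minimizer, $\rho=p\sin^2\theta$. By Sturm comparison, $p\ge0$ implies $n/q\ge\omega_0$, and $p\le0$ implies $n/q\le\omega_0$. Admissibility therefore forces $\varepsilon p>0$. So $\Gamma_{n,q}$ consists of data of real solutions of Eq. (4), with the periodicity and number of zeros stated in Theorem 2. Sets with different ratios $n/q$ are disjoint.

Near a point of $\Gamma_{n,q}$ with angle $\alpha$, we use the coordinates $(\vartheta,p,K)$. By Lemma 2(i), the equation $\vartheta(T)=\vartheta(0)+n\pi$ has a locally unique analytic solution $p(0)=\Pi(\vartheta,K)$, where $\vartheta$ denotes the initial angle. Along it, define

$$f(\vartheta,K)=p(T)-p(0). \tag{21}$$

For $K=J^2$, the zeros of $f$ give exactly the nearby fixed points of $\Phi_J^q$. Moreover, $f(\cdot,0)=F_0'$.

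**Proposition 5.** *If $E$ is not constant, $f$ does not vanish identically near $(\alpha,0)$.*

*Proof.* Suppose that it does. Then $F_0$ is constant by Lemma 2(iv). Hence $\Pi$ and $f$ are defined for all $\vartheta$ and all small $|K|$, and $f\equiv0$ by analyticity.

For small real $j$, the closed curve $p=\Pi(\vartheta,-j^2)$ consists of data of $T$-periodic solutions of (6). By (10), the angle $\theta$ of these solutions increases by $n\pi$, and $\theta(0)$ takes every value. They are close to the minimizers for $j=0$, so by Lemma 2(iii) they are the minimizers for $j$.

Thus $\partial_\alpha F_j=p(T)-p(0)=0$ for all small $j$. This contradicts Proposition 4. ∎

**Proof of Theorem 2.** We first show that $f(\cdot,K)$ changes sign at an isolated zero for every small $K>0$.

Suppose that $F_0$ is not constant. By Lemma 2, a minimum point $\alpha$ is an isolated zero of $f(\cdot,0)$, at which this function changes sign. The sign change persists for small $K$. By analyticity it occurs at an isolated zero, which tends to $\alpha$.

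Suppose instead that $F_0$ is constant, so that $f$ is defined on the whole circle. By Proposition 5, $f=K^k\tilde f$ for some $k$, with $\tilde f(\cdot,0)\not\equiv0$. Hence $f(\cdot,K)\not\equiv0$ for small $K\ne0$. The Hamiltonian flow preserves $\oint p\,d\vartheta$. Applied to the curve $p=\Pi$, this gives $\oint f\,d\vartheta=0$. So $f(\cdot,K)$ again changes sign at an isolated zero.

Near the corresponding fixed point, use $\vartheta$ and $s=\vartheta(T)-\vartheta(0)-n\pi$ as coordinates on the domain. The displacement of $\Phi_J^q$ is then $(s,\,f(\vartheta,J^2)+O(s))$. Its zero is isolated and has degree $\pm1$. ∎

**Proof of Theorem 1.**

*(a) implies (b) and (c).* If $E$ is constant, the energy

$$|U'|^2+E|U|^2+\tfrac\varepsilon2|U|^4$$

is an integral independent of $J$. For fixed $J\ne0$, its critical points satisfy $|U|'=0$ and $\varepsilon|U|^6+E|U|^4=J^2$. There are at most three of them.

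*(c) implies (a).* Suppose that $E$ is not constant, and take $N+1$ admissible resonances with distinct ratios. For large $k$, Theorem 2 gives $N+1$ distinct isolated periodic points of $\Phi_{J_k}$ with nonzero index. The integral is regular at one of them. In a chart where the integral is a coordinate, the displacement is parallel to one axis. Its degree is then zero, a contradiction.

*(b) implies (a).* Suppose again that $E$ is not constant.

If $I$ equals a constant $c$ on $\{J=0\}$, replace it by $(I-c)/J$. This quotient is analytic on $\mathbb C^2$. To see this at the origin, write $J=x_1^2+x_2^2-x_3^2-x_4^2$ in linear coordinates and apply Weierstrass division in $x_1$. The remainder is linear in $x_1$ and has two distinct roots for an open set of the other variables, so it is zero.

This replacement can be made only finitely many times. Otherwise $dI\wedge dJ$ would vanish to infinite order, and hence identically. Every state with $J=0$ is a phase rotation of a real one. We may therefore assume that the restriction $I_0$ of $I$ to the real plane is not constant. Let $Z$ be the critical set of $I_0$, a proper analytic subset of the plane.

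*Step 1: every $\Gamma_{n,q}$ lies in $Z$.* Suppose that $dI_0\ne0$ at $z\in\Gamma_{n,q}$. Near $z$, the function $I$ is analytic in $(\vartheta,p,J)$.

The covector $dI_0(z)$ is preserved by the derivative of $\Phi^q$. Since $\partial\theta(T)/\partial p(0)\ne0$, it cannot be a multiple of $d\theta$. Hence $\partial_pI(z)\ne0$. The identity

$$I(\vartheta,\Pi+f,J)=I(\vartheta,\Pi,J)$$

then forces $f(\vartheta,J^2)\equiv0$ near $z$. By analyticity, this contradicts Proposition 5.

*Step 2: infinitely many of these sets meet one compact disc.* Let $n/q$ range over a fixed nondegenerate compact interval of admissible values. By Lemma 1(i), the global minimizers satisfy $\int_0^TA^2\,dX\le cq$. On at least one of the $q$ periods, $\int A^2\,dX\le c$, and Lemma 1(iii) bounds $p$ there. A translate of a global minimizer by a multiple of $\ell$ is again a global minimizer. So each of these sets $\Gamma_{n,q}$ meets a fixed disc.

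*Step 3: the contradiction.* We use a standard fact about a nonconstant analytic function of two variables. At all but finitely many points $z$ of $Z$ in a compact set,

$$I_0-I_0(z)=\pm h^k$$

locally, with $h$ analytic and $dh(z)\neq0$. Indeed, the critical points near a given point lie on its level set. After factoring the germ of that level set, the product of the distinct irreducible factors has at most an isolated singularity.

Thus infinitely many disjoint sets $\Gamma_{n,q}$ contain such a point $z$. Near it, $h\circ\Phi^q=\pm h$ in the coordinates $(\theta\bmod\pi,\,p)$. The minus sign would give an eigenvalue $-1$, which Lemma 2(i) excludes.

The argument of Step 1, applied to $h$ at $J=0$, now gives $f(\cdot,0)\equiv0$ near $z$. Hence $F_0$ is constant and $\Gamma_{n,q}$ is a closed analytic curve.

We conclude that $Z$ contains infinitely many disjoint closed analytic curves meeting a compact disc. They accumulate at some point, near which $Z$ consists of finitely many arcs issuing from that point. A closed curve in $Z$ that meets one of these open arcs contains it. This contradicts disjointness. ∎

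## VII. Examples

In this section $\lambda$ is arbitrary if $g<0$, and $\lambda>\lambda_0$ if $g>0$.

**Example 1.** Let $V=0$. By (5), $E$ is constant exactly when $b'''+4\lambda b'=0$. A nonconstant periodic nonlinearity is therefore integrable if and only if $\lambda>0$ and

$$g(x)=g_0\big[1+a\cos\big(2\sqrt\lambda\,(x-x_0)\big)\big]^{-3},\qquad 0<|a|<1.$$

This is the family of Example 2 in [1]. The harmonic lattice $g=g_0(1+a\cos2kx)$, with $0<|a|<1$, approximates members of this family when $a$ is small. It never belongs to the family, so it is not integrable for any $\lambda$.

**Example 2.** If $g$ is constant, Eq. (2) is integrable only for constant $V$. This settles sinusoidal and Kronig–Penney lattices of every depth and period. It also settles the elliptic-function lattices of [20], although they have families of closed-form solutions.

More generally, changing $\lambda$ adds a multiple of $b^2$ to $E$. Hence a nonconstant pair $(V,g)$ is integrable for at most one value of $\lambda$.

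**Example 3.** Let $g<0$, and let $V,g$ equal constants $V_\infty,g_\infty$ outside a compact subset of $(0,L)$. Call this defect *transparent* if, for every stationary state, the quantity

$$|u'|^2+(\lambda-V_\infty)|u|^2-\tfrac12g_\infty|u|^4$$

has the same value on both sides of it. This quantity is then an integral for the periodic extension of $(V,g)$, so $E$ is constant by Theorem 1. The converse follows from Eq. (4). The transparent defects are therefore exactly those of the form

$$g=-b^{-3},\qquad V=\lambda-\frac{E+\frac14b'^2-\frac12bb''}{b^2},$$

with $E$ constant and $b>0$ equal to one constant outside the defect.

## VIII. Conclusions

For periodic coefficients with a nonlinearity of one sign, the Lie symmetry condition of [1] is necessary as well as sufficient for integrability, in the ranges of $\lambda$ stated above. When it fails, every admissible resonance contains an isolated periodic wave for all small nonzero currents.

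The proof uses current-carrying states in an essential way. It does not decide whether the real equation alone, at $J=0$, can have an exceptional integral. It also does not establish positive topological entropy or treat nonlinearities that change sign.
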